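# CLASSICAL $T$-SCHOTTKY UNIFORMIZATION OF ALGEBRAIC CURVES

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical $T$-Schottky group is generated by Möbius transformations pairing round circles that are allowed to touch.

We prove that every closed Riemann surface of genus $g\ge2$, with a suitable finite set removed, is uniformized by such a group. Thus the classical Schottky uniformization problem has a positive solution up to birational equivalence. At most $g^C$ points need be removed, where $C$ is an absolute constant. Alternatively, the limit set can be given Hausdorff dimension less than $1+\varepsilon$. The number $1$ cannot be lowered, even if all Kleinian groups are admitted.

The same results hold with half-turns in place of parabolics. As an application, every closed Riemann surface is the image of a classically Schottky uniformized surface under a holomorphic map of degree at most two.

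## 1 Introduction

Gilman and Waterman [5] studied two ways of building a Kleinian group from circles: pairing circles that may be tangent, and folding a circle onto itself by a half-turn. They found which two-parabolic groups arise in each way. We ask which Riemann surfaces arise when any number of circles is allowed.

### 1.1 Circle groups

**Definition 1.1.** A **circle configuration** consists of finitely many pairwise disjoint pieces in $\widehat{\mathbb C}$, each of one of three kinds.

- A **loxodromic piece** is a pair of disjoint closed round discs, with a Möbius map taking the exterior of one onto the interior of the other.
- A **parabolic piece** is a pair of closed round discs meeting in one point, with such a map that is parabolic and fixes that point.
- A **half-turn piece** is one closed round disc, with a Möbius map of order two exchanging its interior and exterior.

The group $\Gamma$ generated by these maps is a **circle group**.

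A circle group without half-turn pieces is classical $T$-Schottky in the sense of [5]. If all the pieces are loxodromic, it is a classical Schottky group. Three half-turn pieces give the extension $\mathbb TG$ of an nsdc group of [5].

Write $\Omega(\Gamma)$ for the ordinary set and $\Lambda(\Gamma)$ for the limit set. The surface $\Omega(\Gamma)/\Gamma$ has a handle for each loxodromic piece, two punctures for each parabolic piece, and two branch values for each half-turn piece. Filling in the punctures gives a closed Riemann surface $X(\Gamma)$.

### 1.2 Uniformization by circles

Koebe proved that every closed Riemann surface is uniformized by a Schottky group. Marden [14] showed that some Schottky groups are not classical. The *classical Schottky uniformization conjecture*, usually attributed to Bers, asserts that classical groups suffice for uniformization.

The conjecture is known for surfaces with an anticonformal involution that has fixed points (Koebe), and for surfaces with $g$ short, disjoint, homologically independent loops (McMullen); see [7]. Hidalgo and Maskit [9] found noded surfaces that cannot be uniformized by circles tangent only at parabolic fixed points.

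Hou has announced the full conjecture, by combining the preprint [10] with [11], and the preprint [7] asserts it on a dense subset of moduli space. We have not verified these claims and do not use them. The problem is still recorded as a question in [8, Remark 5].

We prove the conjecture with finitely many punctures, or finitely many branch points of order two, allowed. We do not decide whether they can be dispensed with. Our results are as follows.

- Every closed surface of genus $g\geq 2$ is $X(\Gamma)$ for a circle group $\Gamma$. One may prescribe the $g$ loxodromic pieces arbitrarily, and add only parabolic pieces or only half-turn pieces (Theorem 5.2).
- For a suitable choice of the loxodromic pieces, $g^C$ added pieces suffice, uniformly over the whole moduli space (Theorem 6.5).
- The dimension of the limit set can always be made less than $1+\varepsilon$, and $1$ is the least number with this property (Corollary 7.2).

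Spheres and tori are uniformized by the trivial group and by cyclic classical Schottky groups, so we assume $g\ge2$ throughout.

## 2 Method

Adding a small piece to a configuration changes the group and its limit set everywhere. On the quotient surface, however, it is a local surgery. We show that this surgery is *exactly* a quasiconformal deformation, with an explicit Beltrami coefficient supported on a disc.

For a half-turn, the surgery is Schiffer's interior variation. Gardiner [3] gave the quasiconformal description of that variation, and it is known to provide local coordinates on Teichmüller space [3, 17]. Local coordinates are not enough for us, since each insertion uses up part of the fundamental domain.

We therefore insert a fine grid of pieces, as in the homogenization of a composite material. A grid moves the surface a *definite* Teichmüller distance in any prescribed direction, however complicated the configuration has become. Hence finitely many steps reach any surface.

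To count the pieces, we show that each grid need only be a fixed factor finer than the last. We then apply the logarithmic diameter bound of Rafi and Tao [18].

The lower bound on dimension comes from a theorem of Picard type. Removable sets for holomorphic maps into Riemann surfaces were studied by Shiga [19] and Järvi [12]. We need a version in which the removable dimension tends to $1$ as the systole grows.

## 3 Preliminaries

The letters $c,C$ denote positive absolute constants, which may change from line to line. The symbol $\dim$ means Hausdorff dimension.

**3.1 Kleinian groups.** Let $F$ be the common exterior of the discs of a circle configuration. Apply Poincaré's polyhedron theorem [15] to the hemispheres over the circles. It shows that $\Gamma$ is geometrically finite, is the free product of the cyclic groups of the pieces, and has $F$ as a fundamental domain. Thus $X(\Gamma)$ is obtained by deleting the points of tangency from $\overline F$, gluing the sides, and filling in the punctures.

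Normalize so that $\infty\in F$, and put
$$P_s(\Gamma,z)=\sum_{\gamma\in\Gamma}|\gamma'(z)|^s .$$
The poles of the elements $\gamma\ne1$ lie in the discs. So if $P_s$ is finite at one point of $F\setminus\{\infty\}$, it is bounded on compact subsets of $F\setminus\{\infty\}$. We then say that $P_s(\Gamma)$ converges. By Sullivan [20], $\dim\Lambda(\Gamma)$ is the infimum of such $s$.

**3.2 Beltrami differentials.** Let $Y$ be a closed surface of genus at least two. Let $Q$ be its space of holomorphic quadratic differentials, with norm $\|q\|=\int_Y|q|$. A Beltrami differential $\mu$ with $\|\mu\|_\infty<1$ defines a new surface $Y^\mu$.

The Bers embedding [1, 4] gives a holomorphic map $\Psi$ from the unit ball of Beltrami differentials to the dual space $Q^*$, with these properties:

- $\Psi(\mu)=\Psi(\nu)$ if and only if $\mu$ and $\nu$ are Teichmüller equivalent;
- $\Psi(0)=0$, and $D\Psi_0(\mu)$ is the functional $q\mapsto\int\mu q$;
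- $\|\Psi\|\le3$.

Here $D\Psi_0$ is used to identify the usual target with $Q^*$. The number $3$ is the product of Nehari's bound $3/2$ and the norm $2$ of the Ahlfors–Weill section.

Give $\mathbb C^N$ the supremum norm. Fix $a_0=1/100$ and $m_0=a_0^2/400$. The next lemma is an instance of Graves' mapping theorem [6]. Its constants depend on neither $N$ nor $Y$.

**Lemma 3.1.** *Let $a\mapsto\mu(a)$ map $\{a\in\mathbb C^N:\|a\|<a_0\}$ holomorphically into the unit ball of Beltrami differentials, with $\mu(0)=0$. Suppose that its partial derivatives $e_j$ at $0$ satisfy*
$$\sum_j\Big|\int e_jq\Big|\ge\frac18\|q\|\qquad(q\in Q).\tag{1}$$
*If $0<m\le m_0$ and $\|\nu\|_\infty\le m/48$, then $\nu$ is Teichmüller equivalent to some $\mu(a)$ with $\|a\|\le m$.*

**Proof.** Put $\Theta=\Psi\circ\mu$ and $L=D\Theta_0$. By (1) and the Hahn–Banach theorem, each $u\in Q^*$ equals $Lb$ for some $b$ with $\|b\|\le8\|u\|$. Cauchy's estimate and the Schwarz lemma give
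$$\|D\Theta_a-L\|\le24\|a\|/a_0^2\le1/16\qquad(\|a\|\le m_0).$$
The Schwarz lemma also shows that $v=\Psi(\nu)$ has norm at most $m/16$.

Set $a^{(0)}=0$ and $a^{(n+1)}=a^{(n)}+b^{(n)}$, where
$$Lb^{(n)}=v-\Theta(a^{(n)}),\qquad \|b^{(n)}\|\le8\|v-\Theta(a^{(n)})\|.$$
By induction, $\|v-\Theta(a^{(n)})\|\le2^{-n}\|v\|$ and $\|a^{(n)}\|\le16\|v\|\le m$. The limit $a$ satisfies $\Theta(a)=v$. □

We also use a standard factorization. For fixed $\kappa>0$, a $K$-quasiconformal map is a composition of $O(1+\log K)$ maps whose Beltrami coefficients have norm at most $\kappa$.

## 4 Inserting circles

From now on we fix one of the two types, parabolic or half-turn. An **added piece** is a piece of that type.

**4.1 The parameter $a$.** For $a\neq0$ we define a piece $H_a$, its cyclic group $G_a$, and a $G_a$-invariant function $f_a$.

- *Half-turn type.* Here $H_a=\{|\zeta|\le|a|^{1/2}\}$, the generator is $\zeta\mapsto a/\zeta$, and
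$$f_a(\zeta)=\zeta+a/\zeta .$$
- *Parabolic type.* Let $\tau^2=-3a$. Here $H_a$ consists of the two discs $|\zeta\pm\tau/\pi|\le|\tau|/\pi$, the generator is $\zeta\mapsto\zeta/(1+\pi\zeta/\tau)$, and
$$f_a(\zeta)=\tau\cot(\tau/\zeta).$$

In the parabolic case, the coordinate $u=\tau/\zeta$ turns the exterior of $H_a$ into the strip $|\operatorname{Re}u|<\pi/2$, and turns the generator into $u\mapsto u+\pi$. So in both cases $f_a$ induces a conformal isomorphism $X(G_a)\to\widehat{\mathbb C}$.

For $a=0$, take $H_0$ empty, $G_0$ trivial and $f_0$ the identity.

If $|a|<a_0$, then $H_a$ lies in the open unit disc, and
$$f_a(\zeta)=\zeta+\sum_{k\ge1}c_ka^k\zeta^{1-2k}\qquad(|\zeta|\ge1),$$
with $c_1=1$ and $|c_k|\le1$. In the parabolic case this follows from the expansion of the cotangent. Define
$$\mu_a(\zeta)=\sum_{k\ge1}(2k-1)c_ka^k\bar\zeta^{\,2k-2}\qquad(|\zeta|\le1).$$
Then $\mu_a$ is holomorphic in $a$, $\mu_a=a+O(a^2)$, and $|\mu_a|<1/2$.

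For $1\le s\le2$, $|a|<a_0$ and $|\zeta|\ge1$, we have
$$\sum_{h\in G_a\setminus\{1\}}|h'(\zeta)|^s\le14\left(|a|/|\zeta|^2\right)^s.\tag{2}$$
This is clear for a half-turn. The derivative of the $n$th power of the parabolic generator has modulus $|1+n\pi\zeta/\tau|^{-2}\le2|a|/(n^2|\zeta|^2)$, and summing over $n\neq0$ gives (2).

**4.2 Geometry and algebra.** Let $\Gamma$ be a circle group and $Y=X(\Gamma)$. Choose disjoint discs $B_j=\{|z-z_j|\le r\}\subset F$, for $1\le j\le N$. Given $a\in\mathbb C^N$ with $\|a\|<a_0$, add the piece $H_{a_j}$ in the coordinate $\zeta=(z-z_j)/r$, for each $j$. Call the new circle group $\Gamma_a$.

Let $\mu(a)$ be the Beltrami differential on $Y$ that equals $\mu_{a_j}$ on $B_j$ and vanishes elsewhere.

**Lemma 4.1.** *$X(\Gamma_a)$ is conformally equivalent to $Y^{\mu(a)}$.*

**Proof.** Consider one disc and drop the subscript. On $|\zeta|\le1$, put
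$$g_a(\zeta)=\zeta+\sum_{k\geq1}c_ka^k\bar\zeta^{\,2k-1}.$$
This is the identity plus a $\frac12$-Lipschitz map. It is therefore a quasiconformal embedding, and its Beltrami coefficient is $\mu_a$. It agrees with $f_a$ on the unit circle, so its image is the closed region $J$ inside the Jordan curve $f_a(\{|\zeta|=1\})$.

In $X(\Gamma_a)$, the disc is replaced by the part of $X(G_a)$ inside the unit circle. The function $f_a$ maps that part conformally onto $J$. Hence the map given by $f_a^{-1}\circ g_a$ on each disc, and by the identity elsewhere, is a quasiconformal homeomorphism $Y\to X(\Gamma_a)$. Its Beltrami coefficient is $\mu(a)$. □

For this family, $e_j$ is the indicator function of $B_j$. We always take the $z_j$ to be the centres of squares in a grid of side $d$, with $r=d/4$. The mean value property then gives
$$\Big|\int e_jq\Big|=\frac{\pi}{16}\,d^2|q(z_j)|.\tag{3}$$

**4.3 Summary of main results.** Theorems 5.2, 6.5 and 7.1 combine as follows.

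**Theorem 4.2.** *Let $X$ be a closed Riemann surface of genus $g\ge2$.*

1. *Let $\Gamma_0$ be given by any $g$ loxodromic pieces, and let $\varepsilon>0$. Finitely many added pieces produce a group $\Gamma$ with*
$$X(\Gamma)\cong X\qquad\text{and}\qquad \dim\Lambda(\Gamma)<\max\{1,\dim\Lambda(\Gamma_0)\}+\varepsilon .$$
2. *There is a configuration of $g$ loxodromic pieces and at most $g^C$ added pieces with $X(\Gamma)\cong X$.*
3. *Suppose that $X$ has systole $\ell>1$. If $\Gamma$ is any Kleinian group for which $\Omega(\Gamma)/\Gamma$ is $X$ minus a finite set, then $\dim\Lambda(\Gamma)\ge1-10/\log_{10}\ell$.*

The groups in (1) and (2) are not claimed to be the same.

## 5 Every surface occurs

**Lemma 5.1.** *For each $s\in(1,2]$ there is $\kappa(s)>0$ with the following property. Let $\Gamma$ be a circle group for which $P_s(\Gamma)$ converges and $Y=X(\Gamma)$ has genus at least two. If $\|\nu\|_\infty\le\kappa(s)$, then finitely many added pieces produce a group $\Gamma'$ for which $X(\Gamma')\cong Y^\nu$ and $P_s(\Gamma')$ converges.*

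**Proof.** Choose $m\in(0,m_0]$, depending only on $s$, so that
$$14m^s\sum_{n\in\mathbb Z^2\setminus\{0\}}|n|^{-2s}\le\frac14 .$$
Put $\kappa(s)=m/48$.

*The surface.* The space $Q$ is finite dimensional, and $F$ has full measure in $Y$. So there is a compact union of grid squares $K\subset F\setminus\{\infty\}$ with $\int_K|q|\ge\frac34\|q\|$ for every $q$. Subdivide $K$ into squares of side $d$.

By (3), as $d\to0$ the left side of (1) tends to $\frac\pi{16}\int_K|q|$, uniformly for $\|q\|=1$. Since $3\pi/64>1/8$, condition (1) holds for all small $d$. Lemmas 3.1 and 4.1 then give $a$ with $\|a\|\le m$ and $X(\Gamma_a)\cong Y^\nu$.

*The series.* Let $G_j$ be the group of the piece added in $B_j$. For $z\in B_i$, put
$$T(z)=\sum_{(\gamma,j)\ne(1,i)}\ \sum_{h\in G_j\setminus\{1\}}|(h\gamma)'(z)|^s,$$
where $\gamma$ runs over $\Gamma$. In each term $\gamma z\notin B_j$, so (2) gives
$$T(z)\le14m^s\sum_{(\gamma,j)\ne(1,i)}\frac{r^{2s}|\gamma'(z)|^s}{|\gamma z-z_j|^{2s}}.$$

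Since $|z-z_j|\ge\frac34|z_i-z_j|$, the terms with $\gamma=1$ contribute at most $1/4$.

For the other terms, let $t$ be the distance from $K$ to the complement of $F$, and let $A=\sup_KP_s(\Gamma,\cdot)$. If $\gamma\ne1$, then $|\gamma z-z_j|\ge t$. These terms therefore contribute at most
$$14\,\frac{\operatorname{area}(K)}{d^2}\,\frac{d^{2s}}{t^{2s}}\,A .$$
This tends to zero with $d$, because $s>1$. So for small $d$ we have $T\le1/2$ on every $B_i$.

Each element of $\Gamma_a\setminus\Gamma$ has the form $\gamma h_n\gamma_n\cdots h_1\gamma_1$. Here $\gamma,\gamma_k\in\Gamma$, $h_k\in G_{j_k}\setminus\{1\}$, and $(\gamma_k,j_k)\ne(1,j_{k-1})$ for $k\ge2$.

Fix a finite point $z_0\in F\setminus K$. Its image under $h_k\gamma_k\cdots h_1\gamma_1$ lies in $B_{j_k}$. By (2), the sum $T_0=\sum|(h_1\gamma_1)'(z_0)|^s$ is finite. The chain rule now gives
$$P_s(\Gamma_a,z_0)\le P_s(\Gamma,z_0)+AT_0\sum_{n\ge1}2^{1-n}<\infty.\qquad\square$$

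**Theorem 5.2.** *Let $\Gamma_0$ be given by $g\ge2$ loxodromic pieces, let $X$ be any closed surface of genus $g$, and let $\varepsilon>0$. Finitely many added pieces produce a group $\Gamma$ with $X(\Gamma)\cong X$ and*
$$\dim\Lambda(\Gamma)<\max\{1,\dim\Lambda(\Gamma_0)\}+\varepsilon .$$

**Proof.** Put $\delta=\max\{1,\dim\Lambda(\Gamma_0)\}$. Then $\delta<2$ by [20], so we may choose $s\le2$ with $\delta<s<\delta+\varepsilon$. Take a quasiconformal map $X(\Gamma_0)\to X$. Factor it into finitely many maps whose Beltrami coefficients have norm at most $\kappa(s)$, and apply Lemma 5.1 to each in turn. □

If the original circles are small compared with their distances, and are paired by maps $z\mapsto p'+b/(z-p)$, then $\dim\Lambda(\Gamma_0)<1$. Using parabolic pieces, we obtain

**Corollary 5.3.** *For every closed Riemann surface $X$ and every $\varepsilon>0$, there is a classical $T$-Schottky group $\Gamma$ such that $\dim\Lambda(\Gamma)<1+\varepsilon$ and $\Omega(\Gamma)/\Gamma$ is $X$ minus a finite set.*

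## 6 The number of circles

To obtain a bound that is independent of the systole, we spread the configuration over several spheres joined by necks.

**6.1 Systems.**

**Definition 6.1.** A **system** consists of finitely many copies of $\widehat{\mathbb C}$, its **sheets**, with finitely many disjoint **holes**. A hole with centre $p\in\mathbb C$ is one of the following.

- A translate $p+H_a$, where $a\ne0$, with its pairing.
- A **port** $|z-p|\le|b|^{1/2}$, where $b\ne0$. Ports come in pairs, glued by $(z-p)(z'-p')=b$.

The glued surface, with its punctures filled in, is required to be connected. The system is **$(t,R)$-regular**, where $0<t\le R$, if the open $t$-neighbourhoods of the holes are disjoint and lie in $|z|<R$. We call these neighbourhoods **halos**.

Choose a spanning tree in the graph of sheets and pairs of ports. The gluing maps along the tree move all the sheets into one sphere. The remaining pairs of ports become loxodromic pieces. So the surface of a system is $X(\Gamma)$ for a circle group with one added piece for each hole $p+H_a$.

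A $(t,R)$-regular system has at most $(R/t)^2$ holes on each sheet.

**Lemma 6.2.** *Let $Y$ be the surface of a $(t,R)$-regular system, of genus at least two, and let $\|\nu\|_\infty\le m_0/48$. Then $Y^\nu$ is the surface of a $(ct,20R)$-regular system on the same sheets.*

**Proof.** Let $\theta$ be a small absolute constant, to be fixed below. The constants $C$ in this proof do not depend on $\theta$. Call a hole *small* if it lies within $\theta t$ of its centre, and *large* otherwise.

Let $F$ be the exterior of the holes. Let $K$ consist of the points of $F$ that

- satisfy $|z|\le10R$,
- are at least $3\theta t$ from the centre of each small hole, and
- are at least $\theta^4t$ from each large hole.

Fix $q$ with $\|q\|=1$, and call $\int_E|q|$ the *mass* of $E$. The halos have total mass at most $1$. We first estimate the mass outside $K$. We use the fact that, for $\phi$ holomorphic on $|w|<r$ and $0<\lambda<1$,
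$$\int_{|w|<\lambda r}|\phi|\le\lambda^2\int_{|w|<r}|\phi|.\tag{4}$$

*(a) Infinity.* By (4) in the coordinate $1/z$, the sets $|z|>10R$ have total mass at most $1/100$.

*(b) Small holes $p+H_a$.* Use the coordinate $w=f_a(z-p)$ on $Y$. It differs from $z-p$ by at most $C\theta t$ when $|z-p|\ge3\theta t$. Thus the region $|z-p|\le3\theta t$ lies in $|w|\le C\theta t$, while the disc $|w|<t/2$ lies in the image of the halo. By (4), these regions have total mass at most $C\theta^2$.

*(c) Small ports.* Consider a pair of radius $\rho\le\theta t$. In the coordinate $w=z-p$, continued through the gluing, the two halos contain the annulus $\rho^2/t<|w|<t$. Let $M$ be its mass, and write $q=\sum_nq_nw^n\,dw^2/w^2$ there.

Define the *neck* $A=\{\rho^2/(2\theta t)\le|w|\le2\theta t\}$. Let $e_A$ be the Beltrami coefficient equal to $w/\bar w$ on $A$ and zero elsewhere. Then
$$\int e_Aq=4\pi q_0\log(2\theta t/\rho).$$

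Cauchy's estimate gives $|q_n|\le CM(t/2)^{-n}$ for $n>0$. So the terms with $n>0$ have mass at most $C\theta M$ on $|w|\le3\theta t$. The terms with $n<0$ are treated in the same way from the other port. Hence the mass within $3\theta t$ of the two centres is at most
$$4\pi|q_0|\log(3\theta t/\rho)+C\theta M\le2\Big|\int e_Aq\Big|+C\theta M .$$

*(d) Large holes.* Their circles have radius $\rho\ge\theta t/2$. Put $\sigma=\theta^3t$. Each pairing is the inversion in its circle, followed by a Euclidean isometry that takes the hole to its partner hole (possibly itself).

Let $z\in F$ be within $\theta^4t$ of such a circle. For a parabolic hole, assume for the moment that $z$ is at least $10\sigma$ from the other disc. The pairing continues $q$ holomorphically to the disc of radius $\sigma$ about $z$. It carries the part of that disc inside the hole into the part of $F$ in the partner's halo.

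Bound $|q(z)|$ by its average over this disc, and integrate over $z$. By Fubini's theorem, all such points have total mass at most $C\theta^4t/\sigma=C\theta$.

There remain the points within $10\sigma$ of both discs of a parabolic hole. They satisfy $|z-p|\le5\sqrt{\rho\sigma}$. In the coordinate $u=\tau/(z-p)$, where $|\tau|=\pi\rho$, they therefore satisfy
$$|\operatorname{Im}u|\ge h:=\tfrac12\sqrt{\rho/\sigma}\ge1/(3\theta).$$
The larger set $F\cap\{|\operatorname{Im}u|\ge h/2\}$ lies within $C\sigma$ of the hole, and so lies in the halo. On $Y$ it forms two discs, with coordinates $e^{\pm2iu}$. By (4), the remaining points have total mass at most $e^{-2/(3\theta)}$.

*(e) The grid.* Take the squares of a grid of side $d=\theta^5t$ that meet $K$. They avoid the necks, and they stay at least $\theta^4t/2$ from all holes. Cauchy's estimate for $q'$ on discs of radius $\theta^4t/4$, summed over the squares, gives
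$$\int_K|q|\le\sum_jd^2|q(z_j)|+C\theta .$$

Adding (a)–(e) and using (3), we find
$$1\le\frac1{100}+C\theta+2\sum_A\Big|\int e_Aq\Big|+\frac{16}{\pi}\sum_j\Big|\int e_jq\Big|.$$
Fix $\theta$ small enough. Then the $e_j$ and the $e_A$ together satisfy (1). By Lemma 3.1, $\nu$ is Teichmüller equivalent to $\mu(a)+\sum_Aa_Ae_A$ for some parameters of modulus at most $m_0$.

*Realizing the deformation.* The proof of Lemma 4.1 is local, so $\mu(a)$ is realized by new holes in the discs $B_j$.

On a neck, $a_Ae_A$ is the Beltrami coefficient of
$$w\mapsto w\left(\frac{|w|}{2\theta t}\right)^{\alpha},\qquad\alpha=\frac{2a_A}{1-a_A}.$$
This map is the identity on the outer boundary and is linear on the inner boundary. Its effect is to replace the gluing parameter $b$ by $b(\rho/2\theta t)^{2\alpha}$. Since $\operatorname{Re}(1+\alpha)>0$, the new ports have radius less than $2\theta t$. The resulting system is $(d/4,20R)$-regular. □

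**6.2 A starting system.** Let $Z$ be a finite disjoint union of hyperbolic surfaces of finite area, with labelled punctures matched in pairs. Choose disjoint *coordinate discs* $0<|\zeta|<1$ about the punctures. A **plumbing** of $Z$ is obtained by deleting $|\zeta|<|b|^{1/2}$ and $|\zeta'|<|b|^{1/2}$ at each matched pair, and gluing by $\zeta\zeta'=b$. Here $0<|b|\le1/4$, and $b$ may depend on the pair.

One choice of coordinate discs is given by the *cusp discs*, the horocyclic neighbourhoods of area one.

**Lemma 6.3.** *Let $\varphi:Z\to Z'$ be $2$-quasiconformal and respect the labels and the matching.*

1. *There is an absolute $r_0>0$ such that, for any coordinate discs on $Z$, $\varphi$ carries each set $|\zeta|\le r_0$ into a cusp disc of $Z'$.*
2. *If $\varphi$ carries each set $|\zeta|\le r$ into the chosen coordinate disc of $Z'$, then every plumbing of $Z$ is $K(r)$-quasiconformally equivalent to a plumbing of $Z'$.*

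**Proof.** (1) The image of a coordinate disc is conformally a punctured disc. By Mori's theorem [1] and the Schwarz–Pick lemma, if $|\zeta|$ is small then its image lies on a short hyperbolic loop around the puncture. Such a point lies in the cusp disc.

(2) We first alter $\varphi$ inside $|\zeta|\le r$ to make it linear near the puncture. There write $\varphi=h\circ w$, where $w$ is a $2$-quasiconformal self-map of the disc fixing $0$, and $h$ is univalent.

Replace $w$ by a map with the same boundary values that is linear on a disc of definite size. To do so, use the Beurling–Ahlfors extension in the logarithmic coordinate up to height one period, and continue by a translation. By Koebe's distortion theorem, we may also interpolate between $h$ and its linear part on a small annulus of definite size.

The altered map has uniformly bounded dilatation. It equals $\zeta\mapsto\lambda\zeta$ on $|\zeta|\le cr$, where $|\lambda|cr<1$.

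Now stretch each neck of the plumbing by a factor depending only on $r$, so that $|b|\le(cr)^2/4$. The altered map descends to the plumbings. The new parameters are $\lambda\lambda'b$, of modulus at most $1/4$. □

We need the following theorem of Rafi and Tao [18, Theorem A]. For $\epsilon$ below the Margulis constant, the surfaces of genus $h$ with $n$ labelled punctures and systole at least $\epsilon$ form a subset of moduli space of Teichmüller diameter at most $C\log((h+n)/\epsilon)$.

**Lemma 6.4.** *Every closed surface $X$ of genus $g\ge2$ is $g^C$-quasiconformally equivalent to the surface of a $(1/4,3g)$-regular system with at most $2g-2$ sheets.*

**Proof.** *Removing the thin parts.* Cut $X$ along all closed geodesics shorter than a small absolute constant $\ell_0$. Extend each half of each standard collar to a punctured disc. This exhibits $X$ as a plumbing of a surface $Z$ with at most $2g-2$ components.

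If $\ell_0$ is small, Lemma 6.3(1) applied to the identity shows that the added parts lie in the cusp discs of $Z$. The standard collar of a simple closed geodesic of $Z$ avoids the cusp discs [2], so it embeds in $X$. If that geodesic were very short, it would give a geodesic of $X$ shorter than $\ell_0$ and different from those we cut. Hence $Z$ has systole at least $c$.

*A model.* A component of type $(h,n)$ has $3\le2h+n\le2g$. For each component, take a sheet with sites at the integers $1,\dots,2h+n$. At $2h$ of the sites put ports of radius $1/8$, glued in pairs. Puncture the sheet at the other sites $p$, with coordinates $\zeta=4(z-p)$. Call the union of these surfaces $Z_0$. Every plumbing of $Z_0$ is the surface of a $(1/4,3g)$-regular system.

On a component of $Z_0$, consider the conformal metric that is Euclidean on $|z|\le3g$ and zero outside. Its area is at most $Cg^2$. Every essential nonperipheral loop has length at least $c$, and so has extremal length at least $c/g^2$. Maskit's inequality $\operatorname{Ext}\le\frac12\ell e^{\ell/2}$ [16] shows that $Z_0$ has systole at least $c/g^2$.

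*Comparison.* By the theorem of Rafi and Tao, $Z$ is joined to $Z_0$ by at most $C\log g$ maps, each $2$-quasiconformal. Apply Lemma 6.3 to each. It follows that $X$ is $g^C$-quasiconformally equivalent to a plumbing of $Z_0$ in its cusp discs.

It remains to change from the cusp discs to the discs $|z-p|<1/4$. Lift a cusp disc at $p$ to the ordinary set of the Schottky group of its sheet. The lift omits $p$. It also omits a puncture or a limit point at each of the two nearest sites. The mutual distances of these three points lie between $1/2$ and $3$.

By the Schwarz–Pick lemma for the sphere minus these points, a concentric subdisc of definite radius lies in $|z-p|<1/4$. Lemma 6.3(2), applied to the identity, completes the proof. □

**6.3 The bound.**

**Theorem 6.5.** *Every closed Riemann surface of genus $g\ge2$ is $X(\Gamma)$ for a circle group with $g$ loxodromic pieces and at most $g^C$ added pieces.*

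**Proof.** Start with the system of Lemma 6.4. Factor the quasiconformal map from its surface to $X$ into $n\le C\log g$ maps whose Beltrami coefficients have norm at most $m_0/48$. After $n$ applications of Lemma 6.2, $X$ is the surface of a $(c^n/4,\,3g\cdot20^n)$-regular system. The number of holes is at most
$$(2g-2)(12g)^2(20/c)^{2n}\le g^C.\qquad\square$$

**Corollary 6.6.** *Let $X$ be a closed Riemann surface of genus $g\ge2$.*

1. *After at most $g^C$ points are removed, $X$ is uniformized by a classical $T$-Schottky group.*
2. *There is a holomorphic map $\widetilde X\to X$ of degree one or two, where $\widetilde X$ is uniformized by a classical Schottky group of rank at most $g^C$.*

**Proof.** For (1), use parabolic pieces.

For (2), use half-turns $h_1,\dots,h_k$, with discs $D_1,\dots,D_k$. Let $\gamma_1,\dots,\gamma_g$ be the loxodromic generators. If $k=0$, take $\widetilde X=X$.

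Otherwise, the elements $\gamma_i$, $h_1\gamma_ih_1$ and $h_1h_j$ ($j\ge2$) generate a subgroup of index two. They pair the discs of the configuration other than $D_1$, together with the images of those discs under $h_1$. All these discs are disjoint, so the subgroup is classical Schottky of rank $2g+k-1$. □

## 7 Limit sets of dimension less than one

**Theorem 7.1.** *Let $X$ be a closed hyperbolic surface with systole $\ell>1$, and let $E\subset\mathbb C$ be compact. If there is a nonconstant holomorphic map $f:\widehat{\mathbb C}\setminus E\to X$, then*
$$\dim E\ge1-\frac{10}{\log_{10}\ell}.$$

**Proof.** Suppose not. Choose $s$ with $\dim E<s<1$ and $\ell>10^{10/(1-s)}$. Put $\eta=10^{-6/(1-s)}$, so that
$$\eta^{1-s}=10^{-6}\qquad\text{and}\qquad\ell>2000/\eta .$$
We show that $f$ lifts to the unit disc.

*An extremal cover.* Given $\epsilon>0$, cover $E$ by $N$ open discs, each meeting $E$, whose radii satisfy $\sum r^s<\epsilon$. Let $E'$ be the union of their closures.

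Among covers of $E'$ by at most $N$ closed discs, choose one that minimizes $\sum r_i^s$. Discs of radius zero may be discarded. Call the others $D_i$, with centres $c_i$ and radii $r_i$. By minimality,
$$\sum_{D_i\subset B}r_i^s\le\rho^s\quad\text{for every closed disc $B$ of radius $\rho$.}\tag{5}$$
Since $s<1$, the $D_i$ are disjoint. Their interiors cover $E$, and they lie within $4\epsilon^{1/s}$ of $E$.

We claim that every loop $f(\partial D_i)$ is null-homotopic. We argue by induction on the radius. Normalize the disc $D$ under consideration to be the unit disc, and put $A=\{1\le|z|\le1+\eta\}$.

*The other discs meeting $A$ are tiny.* If one of them has radius $r$, then (5) gives
$$1+r^s\le(1+r+\eta/2)^s\le(1+r)^s+\eta/2 .$$
The function $1+r^s-(1+r)^s$ is increasing, and it exceeds $\eta/2$ at $r=\eta$. Hence $r<\eta$, and the induction hypothesis applies to these discs.

They all lie in $|z|\le1+3\eta$. By (5), their radii satisfy $\sum r_i^s\le3\eta$, and so
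$$\sum r_i\le3\cdot10^{-6}\eta.\tag{6}$$

*A short loop.* Put $b=\eta/200$. Choose $M\le2000/\eta$ points $x_k$ in cyclic order on $|z|=1+\eta/2$, with consecutive distances at most $b$.

Let $V(z)=\sum r_i/|z-c_i|$, summed over the discs in (6). Its average over any disc of radius $b$ is at most $2\sum r_i/b<1/500$. So we can choose $w_k$ within $b$ of $x_k$ with $V(w_k)<1/500$. Then $w_k$ lies in none of the discs, and
$$\sum\frac{r_i}{\operatorname{dist}(w_k,D_i)}\le\frac1{499}.$$

By (6), there is a radius $u\in[\eta/4,\eta/3]$ for which the circle $|z-x_k|=u$ meets no $D_i$. Let $U_k\subset A$ be the disc it bounds, with the $D_i$ removed. By the induction hypothesis, $f$ lifts on $\overline{U_k}$ to a map $\tilde f$ into the unit disc. After an automorphism of the disc, we may assume $\tilde f(w_k)=0$. Cauchy's formula gives
$$|\tilde f(w_{k+1})|\le\frac{3bu}{(u-2b)^2}+\frac2{499}<\frac1{10}.$$

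Thus a path in $U_k$ from $w_k$ to $w_{k+1}$ has image homotopic, with fixed endpoints, to a path of hyperbolic length less than $1$. These paths form a loop $\beta$ that winds once around $A$. Its image is homotopic to a loop of length less than $M<\ell$, and so is null-homotopic.

By the induction hypothesis, $f$ can be redefined continuously inside the small discs. This gives a continuous map $A\to X$. Since $\beta$ is homotopic to $\partial D$ in $A$, the claim follows.

*Conclusion.* By the claim, every loop avoiding all the $D_i$ has null-homotopic image. Letting $\epsilon\to0$, we see that the same holds for every loop in the connected set $\widehat{\mathbb C}\setminus E$. So $f$ lifts to a bounded holomorphic function. Since $E$ has zero length, Painlevé's theorem shows that this function is constant, a contradiction. □

For a closed surface $X$, let $\delta(X)$ be the infimum of $\dim\Lambda(\Gamma)$ over all Kleinian groups $\Gamma$, torsion allowed, for which $\Omega(\Gamma)/\Gamma$ is $X$ minus a finite set.

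**Corollary 7.2.** *We have $\sup_X\delta(X)=1$. The same holds if only classical $T$-Schottky groups are admitted.*

**Proof.** Corollary 5.3 gives $\delta(X)\le1$ in both senses. Surface groups are residually finite, so there are closed surfaces of arbitrarily large systole. For these, apply Theorem 7.1 to the quotient map $\Omega(\Gamma)\to X$. □
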